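\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Li}{\mathrm{Li}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Artin's Conjecture for the Units of a Generic Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Let $K$ be a number field of degree $n$ with Galois group $S_n$. Suppose that $n$ is large, or that $K$ is totally real and $n\neq 6,18,30$. Under the generalized Riemann hypothesis we show that, outside one explicit family of fields, the units of $K$ have index $(p-1)/2$ in $(\mO_K/p\mO_K)^\times$ for a positive proportion of primes $p$ exactly when some unit has norm $-1$. In that family this index occurs at no odd unramified prime. We also give a necessary and sufficient condition for this index to occur at infinitely many split primes. It holds for all totally real Galois fields of degree $n$ that are linearly disjoint from one field depending only on $n$.
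\end{abstract}

\section{Introduction}

Artin's primitive root conjecture predicts that an integer other than $-1$ or a square generates $\F_p^\times$ for a positive proportion of primes $p$. Hooley \cite{H} deduced it from the Riemann hypothesis for Dedekind zeta functions (GRH). Cooke and Weinberger \cite{CW} and Lenstra \cite{Le} extended his method to subgroups of a number field reduced modulo prime ideals. Reduction modulo a rational prime is harder, because the group to be generated need not be cyclic. Stadnik \cite{St} posed the problem for units:

\medskip
\textit{Which number fields $K$ have infinitely many primes $p$ such that the image of $\mO_K^\times$ has index $(p-1)/2$ in $(\mO_K/p\mO_K)^\times$?}
\medskip

This index is the least possible, and it requires a unit of norm $-1$. Under GRH, Stadnik showed that such a unit suffices for real multiquadratic fields in which $2$ has ramification index at most $2$. Her primes are completely split, and she conjectured that her theorem extends to all totally real Galois fields.

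We first answer the question for generic fields. Call $K$ an \emph{$S_n$-field} if it has degree $n$ and its Galois closure has group $S_n$. Call $K$ \emph{degenerate} if $\mO_K^\times\subseteq\Q^\times K^{\times3}$. An $S_n$-field is \emph{exceptional} if it is degenerate, $n$ is odd, and its discriminant is $-3$ times a square.

\medskip
\noindent\textbf{Theorem \ref{main}.}
\textit{Assume GRH. There is an absolute constant $n_0$ with the following property. Let $K$ be an $S_n$-field, $n\ge3$, such that either
\begin{itemize}
\item[(a)] $K$ is totally real, and is not degenerate if $n\in\{6,18,30\}$; or
\item[(b)] $n\ge n_0$ and $K$ is not exceptional.
\end{itemize}
Then for a set of primes $p$ of positive lower density, the index of the units in $(\mO_K/p\mO_K)^\times$ is $(p-1)/2$ if $K$ has a unit of norm $-1$, and is $p-1$ otherwise.}
\medskip

Exceptional fields must be excluded, since for them the index is at least three times as large at every odd unramified prime (Proposition \ref{exceptional}). Thus the question is settled for every $S_n$-field of large degree, whatever its signature.

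The primes in Theorem \ref{main} come from one Frobenius class, in which we obtain a natural density. For a permutation $\sigma$, let $\mu_1$ be the number of its cycles minus one. For $e>1$ let $\mu_e$ be the number of its cycles of length divisible by $e$. If $K$ has unit rank $R$, call $\sigma$ \emph{admissible} if
\begin{equation}\label{adm}
2\varphi(e)\mu_e^3\le R+\mu_e\qquad\text{for all }e\ge1.
\end{equation}
Theorem \ref{density} shows that Artin's heuristic gives the true density in every admissible class of a doubly transitive Galois group. For instance, in the field defined by $x^4-4x^2-x+1$, the primes that have residue degrees $(1,3)$ and unit index $(p-1)/2$ have density $0.285\ldots$ (Example \ref{quartic}).

Our second result concerns Stadnik's setting of split primes, with any Galois group.

\medskip
\noindent\textbf{Theorem \ref{split}.}
\textit{Assume GRH. For each $n\ge2$ there is a number field $F_n$ with the following property. Let $K$ be totally real of degree $n$, with Galois closure $L$ and group $G$. The units have index $(p-1)/2$ for a set of completely split primes of positive upper density in each of these cases:
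\begin{itemize}
\item[(a)] $K=L$, $L\cap F_n=\Q$, and $\mO_K^\times/\mO_K^{\times2}\cong\F_2[G]$;
\item[(b)] $L\cap F_n=\Q$ and $K$ has units of all signatures;
\item[(c)] $n$ is odd, $G=S_n$, and $L\not\subseteq F_n$.
\end{itemize}
For every totally real Galois field, the isomorphism in (a) is necessary for even one odd split prime to have this index. It always holds when $n$ is odd.}
\medskip

For multiquadratic fields the isomorphism in (a) amounts to the existence of a unit of norm $-1$ \cite[\S3.1]{St}. Part (a) decides the split problem for all but finitely many totally real Galois fields with any given simple group. Part (c) omits finitely many fields of each degree.

\medskip
\textbf{Relationship to earlier work.}
Real quadratic fields were treated by Chen, Kitaoka and Yu \cite{CKY} and by Roskam \cite{R}, and complex cubic fields by Kitaoka \cite{K1}. Kitaoka \cite{K2,K3} also proposed conjectural densities for fields of higher unit rank. In the proofs known to us, including Stadnik's, the large prime factors of the index are controlled by passing to tori of dimension one. We replace that step by Lemma \ref{pairing}, which works in any dimension. In dimension one it is a bound of Matthews \cite{Ma}. Its proof uses Laurent's interpolation determinants \cite{La} and Masser's zero estimate \cite{Mas}, and it is an analogue modulo primes of a theorem of Waldschmidt \cite{W}. We claim no novelty for these tools. The point is that the Frobenius class can be chosen so that the range of this lemma meets the range of GRH, while no local obstruction arises.

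For split primes we instead take $p-1$ free of large prime factors. This rests on a theorem of Hughes \cite{Hu}, which builds on the Poisson--Dirichlet law for $p-1$ \cite{O1}; both are recent preprints. The field $F_n$ is not determined by the proof, much like the possible exceptional bases of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB}.

\medskip
\textbf{Restrictions.}
A proof of GRH for all Dedekind zeta functions has just been announced \cite{O2}. Granting it, that hypothesis can be deleted throughout. The constant $n_0$ is effective but very large. We do not prove that one can take $F_n=\Q$, nor that the split primes in Theorem \ref{split} have a density.

\medskip
\textbf{Organization.}
Section \ref{sec:ref} translates the problem into conditions on Frobenius elements, and Section \ref{sec:sym} meets these conditions in $S_n$-fields. Section \ref{sec:an} proves the density theorem and Theorem \ref{main}. Section \ref{sec:split} treats split primes, and Section \ref{sec:ray} treats ray class fields.

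\section{Reformulation of the question}\label{sec:ref}

Let $K$ have degree $n\ge2$, discriminant $\Delta$ and Galois closure $L$. The group $G=\Gal(L/\Q)$ permutes the set $\Omega$ of embeddings $K\to\overline\Q$. Let $E=\mO_K^\times$, let $R$ be its rank, and let $U$ be the group of units of norm $1$. The letters $\ell,p,q$ denote primes.

\subsection{Passage to the norm-one torus}

For $p\nmid2\Delta$, let $T_p$ be the kernel of the surjective norm map $(\mO_K/p\mO_K)^\times\to\F_p^\times$. Let $i(p)$ be the index of the image of $U$ in $T_p$. Then
\begin{equation}\label{index}
[(\mO_K/p\mO_K)^\times:\text{image of }E]=i(p)\,\frac{p-1}{[E:U]} .
\end{equation}
So we seek primes with $i(p)=1$.

Put $X=\Z^\Omega/\Z(1,\dots,1)$ and $T=\{t\in(\overline\Q^\times)^\Omega:\prod t_\tau=1\}$. For $y\in X$ write $y(t)=\prod t_\tau^{y_\tau}$. The group $\Gamma=\Gal(\overline\Q/\Q)$ acts on $T$ by $(\gamma t)_\tau=\gamma(t_{\gamma^{-1}\tau})$. We embed $U$ in the invariants by $u\mapsto(\tau u)_\tau$.

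\begin{lem}\label{characters}
Let $p\nmid2\Delta$, and let $\fP\mid p$ be a prime of $L$ with Frobenius element $\sigma$. Put
\[
Y_\fP=\{y\in X: y(u)\equiv1\bmod\fP\text{ for all }u\in U\}.
\]
Then $Y_\fP\supseteq(\sigma-p)X$ and $i(p)=[Y_\fP:(\sigma-p)X]$.
\end{lem}

\begin{proof}
Reduction at a place above $\fP$ identifies $T_p$ with the group of $t\in\Hom(X,\overline\F_p^\times)$ satisfying $t_{\sigma\tau}=t_\tau^p$. This is the dual of $X/(\sigma-p)X$, a finite group of order prime to $p$. The annihilator of $U$ is $Y_\fP/(\sigma-p)X$.
\end{proof}

\subsection{Passage to Frobenius elements}

Let $\kappa:\Gamma\to\widehat\Z^\times$ be the cyclotomic character. For $\gamma\in\Gamma$ put $H_\ell(\gamma)=T[\ell]/(\gamma-1)T[\ell]$, and define a homomorphism
\[
\delta_\gamma:U\to H_\ell(\gamma),\qquad u\mapsto\gamma v/v,\quad\text{where }v\in T,\ v^\ell=u .
\]
We say that $\gamma$ is \emph{good at $\ell$} if $\delta_\gamma$ is surjective, and \emph{good} if it is good at every $\ell$. Let $K_\ell$ be generated over $L(\zeta_\ell)$ by the $\ell$th roots of all $\tau u$ with $\tau\in\Omega$ and $u\in U$. It is Galois over $\Q$ and unramified outside $\ell\Delta$. Goodness at $\ell$ depends only on the conjugacy class of $\gamma$ in $\Gal(K_\ell/\Q)$.

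\begin{lem}\label{frobenius}
Let $\gamma$ be a Frobenius element at $p\nmid2\ell\Delta$. Then $\ell\nmid i(p)$ if and only if $\gamma$ is good at $\ell$.
\end{lem}

\begin{proof}
Let $\overline T=\Hom(X,\overline\F_p^\times)$. The maps $\ell$ and $\gamma-1$ are surjective on $\overline T$, since they are dual to injective endomorphisms of $X$. The kernel of $\gamma-1$ is $T_p$, and reduction identifies $T[\ell]$ with $\overline T[\ell]$. The snake lemma gives $T_p/T_p^\ell\cong H_\ell(\gamma)$, with $u$ mapping to $\delta_\gamma(u)$.
\end{proof}

We identify $T[\ell]$ with the vectors of sum zero in $\F_\ell^\Omega$. If $\gamma$ induces $\sigma\in G$, it acts on them as $\kappa(\gamma)\sigma$.

\begin{lem}\label{dimension}
Let $\kappa(\gamma)$ have order $e$ modulo $\ell$. Then $\dim H_\ell(\gamma)=\mu_e$, unless $e=1$ and $\ell$ divides every cycle length of $\sigma$. In that case the dimension is $\mu_1+1$.
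\end{lem}

\begin{proof}
We count invariants instead of coinvariants. If $e>1$, each cycle of length divisible by $e$ supports one invariant line in $\F_\ell^\Omega$, and invariant vectors have sum zero. If $e=1$, the invariant vectors are constant on cycles. Having sum zero is then one condition, which is vacuous exactly when $\ell$ divides every length.
\end{proof}

For admissible $\sigma$, \eqref{adm} gives $\mu_e\le2\mu_e^3-\mu_e\le R$.

\section{Fields with symmetric Galois group}\label{sec:sym}

In this section $K$ is an $S_n$-field with $n\ge3$, and GRH is not used. Put $L'=L\Qab$. For $a\in\Q^\times$ let $\chi_a$ be the character of $\widehat\Z^\times$ attached to $\Q(\sqrt a)$. Since $L\cap\Qab=\Q(\sqrt\Delta)$,
\[
\Gal(L'/\Q)=\{(\sigma,\kappa)\in S_n\times\widehat\Z^\times:\operatorname{sgn}\sigma=\chi_\Delta(\kappa)\}.
\]
Our aim is to find a good $\gamma$ that induces an admissible permutation.

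\subsection{An obstruction at $\ell=3$}

\begin{pro}\label{exceptional}
If $K$ is exceptional, then $3\mid i(p)$ for all $p\nmid2\Delta$.
\end{pro}

\begin{proof}
Write $u\in U$ as $a\beta^3$ with $a\in\Q^\times$, so that $a^nN(\beta)^3=1$. Taking $u$ not to be a cube shows that $3\mid n$. Hence $a^{n/3}N(\beta)=1$, and $(a^{1/3}\tau\beta)_\tau$ is a cube root of $u$ in $T$. So $\delta_\gamma(U)$ lies in the image of the constant vectors. As $3\mid\Delta$, it suffices by Lemma \ref{frobenius} to show that they never span $H_3(\gamma)$.

If $\kappa\equiv-1\bmod3$, then $\sigma$ is odd and has a cycle of even length. Thus $H_3(\gamma)\ne0$, while the constants map to zero. If $\kappa\equiv1\bmod3$, then $\sigma$ is even and has an odd number of cycles. With three or more cycles, $\dim H_3(\gamma)\ge2$. With one, identify $\Omega$ with $\Z/n\Z$ so that $\sigma$ adds $1$. Then $t\mapsto\sum jt_j$ is a nonzero invariant functional on $T[3]$ that kills the constants.
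\end{proof}

For example, $K=\Q(\theta)$ with $\theta^3=2$ is exceptional. Its discriminant is $-108$ and its fundamental unit is $\theta-1=3/(1+\theta)^3$.

\subsection{Sufficient conditions at a prime $\ell$}

For the rest of the section, assume that $K$ is totally real or that $n\ge8$.

\begin{lem}\label{descent}
\begin{itemize}
\item[(a)] Let $\alpha\in K^\times$ be an $\ell$th power in $L'$. Then $\alpha\in K^{\times\ell}$ if $\ell$ is odd, and $\alpha\in\Q^\times K^{\times2}$ if $\ell=2$.
\item[(b)] If $\alpha\in K^\times$ and all $\tau\alpha/\tau'\alpha$ are cubes in $L'$, then $\alpha\in\Q^\times K^{\times3}$.
\end{itemize}
\end{lem}

\begin{proof}
Recall that if $\zeta_\ell\notin k$, an element of $k$ that is an $\ell$th power in an abelian extension of $k$ is an $\ell$th power in $k$. Let $\ell$ be odd, let $k$ be $\tau K$ or $\tau K\cdot\tau'K$, and let $\alpha\in k$ be an $\ell$th power in $L'$. We claim that it is one in $k$.

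If $\zeta_\ell\notin L$, then $\alpha$ has an $\ell$th root in $L$. This root is unique, so it lies in $k$. If $\zeta_\ell\in L$, then $\ell=3$ and $n\ge8$. The group $\Gal(L'/k\Qab)$ is $A_{n-1}$ or $A_{n-2}$, hence perfect. So the solvable splitting field of $x^3-\alpha$ lies in $k\Qab$. Since $\zeta_3\notin k$, the claim follows.

For $\ell=2$, the commutator subgroup of $\Gal(L'/K)$ is $\Gal(L'/K\Qab)$, and $K\cap\Qab=\Q$. So $K(\sqrt\alpha)=K(\sqrt a)$ for some $a\in\Q^\times$. This proves (a).

In (b), the claim shows that the class of $\tau\alpha$ in $L^\times/L^{\times3}$ is $G$-invariant. By Hilbert's Theorem 90, the obstruction to representing it by a rational number lies in $H^2(G,L^\times[3])$. This group is zero if $\zeta_3\notin L$. It is also zero if $n\ge8$, because $A_n$ has index $2$, is perfect, and has Schur multiplier of order $2$. Now apply (a).
\end{proof}

Call $(\sigma,\kappa)\in\Gal(L'/\Q)$ \emph{$\ell$-good} if it has a lift to $\Gamma$ that is good at $\ell$. The group $W_\ell=\Gal(K_\ell L'/L')$ embeds in $\Hom(U,T[\ell])$ by $w(u)=wv/v$, and $\delta_{w\gamma}=\delta_\gamma+w$. The groups $W_\ell$ have coprime orders, so a lift can be adjusted independently at each $\ell$. Hence \emph{a pair that is $\ell$-good for every $\ell$ has a good lift}.

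\begin{lem}\label{local}
The pair $(\sigma,\kappa)$ is $\ell$-good in each of the following cases.
\begin{itemize}
\item[(i)] The order of $\kappa$ modulo $\ell$ divides no cycle length of $\sigma$.
\item[(ii)] $\ell\nmid n$, and $\mu_e\le R$ for all $e$.
\item[(iii)] $\ell=3$, $\dim H_3\le1$, and $K$ is not degenerate.
\item[(iv)] $\ell$ is odd, $\kappa\equiv1\bmod\ell$, and $\sigma$ has exactly two cycles, both of length prime to $\ell$.
\item[(v)] $\ell=2$ and $\sigma$ has exactly two cycles, both of odd length. In addition, either some $u\in U$ is not a square in $L'$, or $\chi_a(\kappa)=-1$ for some $a\in\Q^\times\cap UK^{\times2}$.
\end{itemize}
\end{lem}

\begin{proof}
In case (i), $H_\ell=0$ by Lemma \ref{dimension}.

(ii), (iii). Let $U_\ell$ consist of the $u\in U$ for which all $\tau u/\tau'u$ are $\ell$th powers in $L'$. Write $w\in W_\ell$ as $(w_\tau)$ with $w_\tau\in\Hom(U,\F_\ell)$. Conjugation by $\Gamma$ acts by scalar multiples of permutations, so $W_\ell$ is stable under $S_n$. Subtracting from $w$ its image under a transposition gives $(w_\tau-w_{\tau'})\otimes(\mathbf e_\tau-\mathbf e_{\tau'})\in W_\ell$, where the $\mathbf e_\tau$ are the standard basis vectors. Applying $S_n$ again gives $(w_\tau-w_{\tau'})\otimes T[\ell]\subseteq W_\ell$. The common kernel of all the differences $w_\tau-w_{\tau'}$ is $U_\ell$. Therefore
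\begin{equation}\label{bigW}
W_\ell\supseteq\Hom(U/U_\ell,T[\ell]),
\end{equation}
and the pair is $\ell$-good whenever $\dim U/U_\ell\ge\dim H_\ell$.

Suppose that $\ell\nmid n$ and $u\in U_\ell$. Then $(\tau u)^n=\prod_{\tau'}(\tau u/\tau'u)$, so $u$ is an $\ell$th power in $L'$. Lemma \ref{descent}(a) gives $u\in U^\ell$. (For $\ell=2$, take norms in $u=a\beta^2$ and use that $n$ is odd.) So $\dim U/U_\ell\ge R\ge\dim H_\ell$, which proves (ii). In case (iii), Lemma \ref{descent}(b) and $E^2\subseteq U$ give $U_3\ne U$.

(iv), (v). Let $C$ be one of the cycles. Here $\dim H_\ell=1$, and multiplying the coordinates in $C$ identifies $H_\ell$ with the $\ell$th roots of unity. This sends $\delta_\gamma(u)$ to $\gamma V/V$, where $V=\prod_{\tau\in C}v_\tau$. If $V\notin L'$ for some $u$, we can choose a lift that moves $V$.

Suppose that $V\in L'$. By conjugation, $\prod_{\tau\in C'}\tau u$ is an $\ell$th power in $L'$ whenever $|C'|=|C|$. Then so are all $\tau u/\tau'u$, hence $(\tau u)^{|C|}$, and hence $u$. For odd $\ell$ this cannot hold for every $u$, by Lemma \ref{descent}(a). This proves (iv) and the first alternative of (v). Finally, if $\ell=2$ and $u=a\beta^2$, then $V=\pm(\sqrt a)^{|C|}\prod_{\tau\in C}\tau\beta$, so $\gamma V/V=\chi_a(\kappa)$.
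\end{proof}

\subsection{Choice of the Frobenius class}

\begin{pro}\label{existence}
If $K$ satisfies (a) or (b) of Theorem \ref{main}, then some good $\gamma\in\Gamma$ induces an admissible permutation.
\end{pro}

\begin{proof}
Roman numerals refer to Lemma \ref{local}. Condition \eqref{adm} reads $2\varphi(e)\le R+1$ when $\mu_e=1$, and $16\varphi(e)\le R+2$ when $\mu_e=2$. In Cases 1--4, $K$ is totally real, so $R=n-1$ and $\chi_\Delta(-1)=1$.

\textbf{Case 1:} $n$ is even and $n\notin\{6,10,18,30\}$. We take two cycles, of odd lengths $n/2\pm j$. If $4\mid n$, take $j=1$, which is admissible. Otherwise take $j\in\{2,4,6\}$ with $3\mid n/2+j$. Then $j\le n/4$, so $\varphi(n/2+j)\le\frac23(n/2+j)\le n/2$. The lengths are coprime unless $3\mid n$, in which case their gcd is $3$ and $n\ge42$. So $\sigma$ is admissible. It is even, and we take $\kappa=-1$. Apply (i) at odd $\ell$, and (v) with $a=-1$ at $\ell=2$.

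\textbf{Case 2:} $n\in\{6,10,18,30\}$. An $n$-cycle is admissible. As $\chi_\Delta\ne1,\chi_{-1}$, we can choose $\kappa\equiv1\bmod4$ with $\chi_5(\kappa)=\chi_\Delta(\kappa)=-1$. Apply (i) at $5$, apply (iii) at $3$ if $3\mid n$, and apply (ii) at the other odd primes. Any lift of $(\sigma,\kappa)$ agrees on $K_2\ni\sqrt{-1}$ with a Frobenius element at an inert prime $p\equiv1\bmod4$. For this prime, $|T_p|=(p^n-1)/(p-1)\equiv2\bmod4$. Since $-1\in U$, the index $i(p)$ is odd, so the lift is good at $2$.

\textbf{Case 3:} $n\equiv1\bmod4$ and $n\ge17$. The lengths $1$, $(n-3)/2$, $(n+1)/2$ are odd and pairwise coprime, and this type is admissible. Take $\kappa=-1$. Apply (i) at odd $\ell$ and (ii) at $2$.

\textbf{Case 4:} $n\equiv3\bmod4$ or $n\in\{5,9,13\}$. The types $(1,n-1)$ and $(\frac{n-1}2,\frac{n+1}2)$ are admissible odd permutations with coprime lengths. Since $\Delta>0$, some prime $q\ne3$ divides the conductor of $\chi_\Delta$. Put $\kappa_\ell=1$ for $\ell\ne q$. Choose $\kappa_q$ so that $\chi_\Delta(\kappa)=-1$, taking a primitive root if $q$ is odd. For either type, (ii) or (iv) applies unless $\ell=q$ and $q\mid n$.

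In that event $q\ge5$, so $n\ne9$, and (i) applies to one of the two types. Indeed, if $n\equiv3\bmod4$, their even lengths $n-1$ and $(n+1)/2$ have gcd $2$, so $q-1$ does not divide both. If $n=5$ or $13$, then $q=n$ and the second type works.

\textbf{Case 5:} $n$ is large and the signature is arbitrary, so $R+1\ge n/2$. Fix, independently of $K$, three disjoint finite sets of primes congruent to $1\bmod8$, each with $\prod(1-1/\ell)<1/3$. Let $q$ be a prime dividing the conductor of $\chi_\Delta$, with $q\ne3$ unless the conductor is $3$. Let $q'$ be an odd prime factor of $q-1$, or $1$ if there is none. Choose two of the three sets, $A$ and $B$, that do not contain $q'$. We choose $n_1\in[n/3,2n/3]$ and $n_2=n-n_1$ so that:
\begin{itemize}
\item $n_1$ is odd if $n$ is even, and $n_1\equiv2\bmod4$ if $n$ is odd;
\item each prime of $A$ exactly divides $n_1$, and each prime of $B$ exactly divides $n_2$;
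\item $n_1$ is prime to $q'$ and to every odd prime factor of $n$ outside $A\cup B$.
\end{itemize}
The first two conditions hold on a residue class of bounded modulus. By inclusion and exclusion, at least $c\varphi(n)-O(2^{\omega(n)})$ values satisfy all three, where $c>0$ is absolute and $\omega(n)$ counts the prime factors of $n$. This is positive for large $n$. We have $\varphi(n_i)<2n/9$, and $\gcd(n_1,n_2)$ divides $\prod_{\ell\in A\cup B}\ell$. So the type $(n_1,n_2)$ is admissible for large $n$. Neither length is divisible by $4$.

For odd $\ell$ we allow two values of $\kappa_\ell$. The \emph{nonsquare value} is a primitive root. The \emph{square value} has order $4$ if $\ell\in A\cup B$, and is $1$ otherwise. The square value gives an $\ell$-good pair by (i), (ii) or (iv).

Suppose that $n$ is even. Both lengths are odd, so the nonsquare value also works, by (i). We may therefore prescribe $\kappa$ modulo squares at will. Since $[U:E^2]\ge4$, some $u\in U$ lies outside $K^{\times2}\cup\Delta K^{\times2}$. If $u$ is not a square in $L'$, we require only $\chi_\Delta(\kappa)=1$. Otherwise $u=a\beta^2$ with $\chi_a\ne1,\chi_\Delta$, and we also require $\chi_a(\kappa)=-1$. In both cases (v) applies at $2$.

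Suppose that $n$ is odd. Take the square value at odd $\ell\ne q$, and take $\kappa_2=1$ if $q\ne2$. Choose $\kappa_q$ so that $\chi_\Delta(\kappa)=-1$, using the nonsquare value if $q$ is odd. By (ii), only the case $\ell=q\mid n$ remains. If $q\ge5$, then $q-1$ is divisible by $4$, or by $2q'$ with $q'>1$. So it divides neither length, and (i) applies. If $q=3$, then $K$ is not degenerate, because it is not exceptional. Here $\dim H_3=\mu_2=1$, and (iii) applies.
\end{proof}

\section{The analytic argument}\label{sec:an}

\subsection{A bound from interpolation determinants}

\begin{lem}\label{pairing}
Let $g,m\ge1$, and let $\langle\ ,\ \rangle:\Z^g\times\Z^m\to\mO_L^\times$ be a homomorphism in each variable. Suppose that $\langle y,z\rangle\ne1$ whenever $y\ne0$ and $z\ne0$. For a prime $\fP$ of $L$, let $h(\fP)$ be the index in $\Z^g$ of $\{y:\langle y,z\rangle\equiv1\bmod\fP\text{ for all }z\}$. Then for $B\ge1$,
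\[
\sum_{h(\fP)\le B}\log N\fP\ll B^{1/g+1/m},
\]
where the constant depends only on the pairing.
\end{lem}

\begin{proof}
Put $D=\lceil(2B)^{1/g}\rceil$, $Q=D^g$ and $M=\lceil(gD)^{g/m}\rceil$. All boxes below consist of integer points. We claim that the matrix $(\langle y,z\rangle)$, with rows $y\in[0,D)^g$ and columns $z\in[0,gM]^m$, has rank $Q$.

Let $t(z)=(\langle\mathbf e_i,z\rangle)_i\in(\overline\Q^\times)^g$. If the claim fails, a nonzero polynomial $P$ of total degree at most $gD$ vanishes at $t(z)$ for every column $z$. For $0\le j\le g$ put
\[
Z_j=\{s\in(\overline\Q^\times)^g:P(s\,t(z))=0\text{ for all }z\in[0,jM]^m\}.
\]
Then $1\in Z_g\subseteq\dots\subseteq Z_0$ and $\dim Z_0<g$. So $\dim Z_j=\dim Z_{j+1}$ for some $j$. Let $V$ be a component of $Z_{j+1}$ of this dimension. The translates $Vt(z)$ with $z\in[0,M]^m$ are components of $Z_j$. The stabilizer of $V$ is a proper algebraic subgroup, so a nontrivial character kills it. By hypothesis it contains no $t(z)$ with $z\ne0$. Thus $Z_j$ has at least $(M+1)^m>(gD)^g$ components. But B\'ezout's inequality says that polynomials of degree at most $d$ in $g$ variables cut out at most $d^g$ components. This proves the claim.

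Let $\mathcal D\in\mO_L$ be a nonzero $Q\times Q$ minor. All conjugates of its entries have absolute value at most $e^{O(DM)}$, so $\log|N\mathcal D|\ll QDM$. If $h(\fP)\le B$, the rows take at most $B\le Q/2$ values modulo $\fP$. Subtracting congruent rows shows that $\fP$ divides $\mathcal D$ to order at least $Q/2$. Hence the sum is $O(DM)$, as required.
\end{proof}

\subsection{Large prime factors of the index}

Assume now that $G$ is doubly transitive on $\Omega$. Fix an admissible $\sigma\in G$, of order $f$. Let $\mathcal P_\sigma$ be the set of $p\nmid2\Delta$ whose Frobenius class contains $\sigma$. For each such $p$ choose $\fP\mid p$ with Frobenius element $\sigma$. Implied constants may depend on $K$.

Fix independent units $u_1,\dots,u_R\in U$. The map
\begin{equation}\label{independence}
X^R\to\mO_L^\times/\text{torsion},\qquad(y_j)\mapsto\prod_jy_j(u_j),
\end{equation}
is injective. Indeed, $X\otimes\Q$ is absolutely irreducible by double transitivity. A nonzero kernel would therefore contain, after tensoring with $\Q$, a subspace $\{(c_jy)_j:y\in X\otimes\Q\}$ with $0\ne c\in\Z^R$. Then $\prod u_j^{c_j}$ would be a root of unity.

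Choose $\ell_0>|\Delta|\,n!$ so that \eqref{independence} remains injective modulo every $\ell>\ell_0$. For $e\mid f$ let $X_e$ be the kernel of the cyclotomic polynomial $\Phi_e(\sigma)$ on $X$. It is a torsion-free module of rank $\mu_e$ over $\Z[\zeta_e]$, and $[X_e:(\sigma-p)X_e]=\Phi_e(p)^{\mu_e}$. Away from the primes dividing $f$, the module $X$ is the direct sum of the $X_e$. So by Lemma \ref{characters}, if $\ell>\ell_0$ divides $i(p)$, then the order $e$ of $p$ modulo $\ell$ satisfies
\begin{equation}\label{component}
e\mid f,\qquad\mu_e\ge1,\qquad\ell\mid[Y_\fP\cap X_e:(\sigma-p)X_e].
\end{equation}
Fix such an $e$, and put $\mu=\mu_e$ and $\theta=1/(2\mu)$. Let $P(x,\ell)$ be the set of $p\le x$ in $\mathcal P_\sigma$ that have order $e$ modulo $\ell$ and satisfy $\ell\mid i(p)$.

\begin{lem}\label{large}
For fixed $0<\varepsilon<\theta/2$, the union of the sets $P(x,\ell)$ over $\ell>x^{\theta+\varepsilon}$ has $o(\pi(x))$ elements.
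\end{lem}

\begin{proof}
Pair $X_e$ with $\Z[\zeta_e]^R$ by $\langle y,(\lambda_j)\rangle=\prod_j(\lambda_jy)(u_j)$. By \eqref{independence}, Lemma \ref{pairing} applies with $g=\varphi(e)\mu$ and $m=\varphi(e)R$. The group $Y_\fP$ is $\sigma$-stable, so $Y_\fP\cap X_e$ pairs trivially modulo $\fP$. For $p\in P(x,\ell)$, \eqref{component} then gives
\[
h(\fP)\le\Phi_e(p)^\mu/\ell\ll x^{g-\theta-\varepsilon}.
\]
So the union has $O(x^{(g-\theta-\varepsilon)(1/g+1/m)})$ elements. Condition \eqref{adm} says exactly that $\theta\ge g^2/(g+m)$, that is, $(g-\theta)(1/g+1/m)\le1$.
\end{proof}

For smaller $\ell$ we use the effective Chebotarev theorem.

\begin{thm}[\cite{LO}; {\cite[Th\'eor\`eme 4]{Se}}]\label{chebotarev}
Assume GRH. Let $M/F$ be a Galois extension of number fields, and let $C\subseteq\Gal(M/F)$ be stable under conjugation. For $x\ge2$, the number of unramified primes of $F$ of norm at most $x$ with Frobenius class in $C$ is
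\[
\frac{|C|}{[M:F]}\Li(x)+O\bigl(|C|\,[F:\Q]\sqrt x\,\log(x\,\mathrm{rd}_M)\bigr).
\]
Here $\mathrm{rd}_M$ is the root discriminant, and the implied constant is absolute.
\end{thm}

The root discriminant of a Galois number field is at most its degree times the product of its ramified primes \cite[\S1]{Se}. Hence $\log\mathrm{rd}_M\ll\log\ell$ for all $M\subseteq K_\ell$.

\begin{lem}\label{small}
Under GRH, $|P(x,\ell)|\ll\Li(x)/\ell^2+\ell^{\mu-1}\sqrt x\log(\ell x)$ for $\ell>\ell_0$.
\end{lem}

\begin{proof}
We may fix the residue $a$ of $p$ modulo $\ell$, for which there are at most $f$ choices. If $p\in P(x,\ell)$, some $y'\in Y_\fP$ has order $\ell$ modulo $(\sigma-p)X$. Write $\ell y'=(\sigma-p)y$. Then $y$ is nonzero in $X/\ell X$, and $\sigma y\equiv ay\bmod\ell X$. Applying $\sum_{i<f}\sigma^ip^{f-1-i}$ gives $\frac{p^f-1}\ell\,y\in Y_\fP$. Since $N\fP=p^f$, the prime $\fP$ splits completely in
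\[
M=L\bigl(\zeta_\ell,y(u_1)^{1/\ell},\dots,y(u_R)^{1/\ell}\bigr).
\]
This field depends only on the line spanned by $y$ in an eigenspace of dimension $\mu$. So there are $O(\ell^{\mu-1})$ possibilities for it.

Let $F$ be the fixed field of $\sigma$ in $L$. As $y$ is an eigenvector, $M/F$ is Galois. By the choice of $\ell_0$ its degree is $f(\ell-1)\ell^R$. The prime $\fP\cap F$ has norm $p$. Its Frobenius element $h$ in $M/F$ restricts to $(\sigma,a)$ on $L(\zeta_\ell)$ and satisfies $h^f=1$.

These two properties determine $h$. Indeed, a lift of $(\sigma,a)$ acts as the $a$th power both on $\zeta_\ell$ and on the classes of the $y(u_j)$ modulo $\ell$th powers. It therefore centralizes the $\ell$-group $\Gal(M/L(\zeta_\ell))$, and $\ell\nmid f$. Since $L(\zeta_\ell)/F$ is abelian, every conjugate of $h$ has the same two properties, so $h$ is central. Apply Theorem \ref{chebotarev} with $C=\{h\}$, sum over $M$, and use $\mu\le R$.
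\end{proof}

\subsection{Existence and positivity of the density}

\begin{thm}\label{density}
Assume GRH. Let $G$ be doubly transitive on $\Omega$, and let $\sigma\in G$ be admissible. Then the primes $p\in\mathcal P_\sigma$ with $i(p)=1$ have a natural density $c$. It equals the Haar measure of the set of good $\gamma\in\Gamma$ that induce a conjugate of $\sigma$. It is positive if and only if that set is nonempty.
\end{thm}

\begin{proof}
Let $\xi\ge\ell_0$, and fix $e$ as in \eqref{component}. By Lemma \ref{small},
\[
\sum_{\xi<\ell\le x^{\theta-\varepsilon}}|P(x,\ell)|\ll\frac{\Li(x)}\xi+x^{1-\mu\varepsilon}\log x .
\]
By the Brun--Titchmarsh inequality and Mertens' theorem, the range $x^{\theta-\varepsilon}<\ell\le x^{\theta+\varepsilon}$ contributes $O(\varepsilon\pi(x))$ for large $x$. Lemma \ref{large} covers the remaining $\ell$. Let $\varepsilon\to0$ and sum over $e$. We find that the $p\in\mathcal P_\sigma$ for which $i(p)$ has a prime factor above $\xi$ have upper density $O(1/\xi)$.

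Let $c_\xi$ be the measure of the set of $\gamma$ that induce a conjugate of $\sigma$ and are good at all $\ell\le\xi$. By Lemma \ref{frobenius} and Chebotarev's theorem, it is the density of the $p\in\mathcal P_\sigma$ for which $i(p)$ has no prime factor up to $\xi$. So the required density is $c=\lim c_\xi$, which is the stated measure, and $c\ge c_\xi-O(1/\xi)$.

Suppose that $\gamma_0$ is good and induces $\sigma$. Consider the $\gamma$ that agree with $\gamma_0$ on the compositum of the $K_\ell$ with $\ell\le\ell_0$, and that satisfy $\kappa(\gamma)^f\not\equiv1\bmod\ell$ for $\ell_0<\ell\le\xi$. They are good at all $\ell\le\xi$, by Lemma \ref{dimension}. The conditions are independent, because primes above $\ell_0$ do not ramify in that compositum. Therefore
\[
c_\xi\gg\prod_{\ell_0<\ell\le\xi}\Bigl(1-\frac f{\ell-1}\Bigr)\gg(\log\xi)^{-f}.
\]
Taking $\xi$ large gives $c>0$. The converse is immediate.
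\end{proof}

Theorem \ref{density}, Proposition \ref{existence} and \eqref{index} together give our main result.

\begin{thm}\label{main}
Assume GRH. There is an absolute constant $n_0$ with the following property. Let $K$ be an $S_n$-field, $n\ge3$, such that either
\begin{itemize}
\item[(a)] $K$ is totally real, and is not degenerate if $n\in\{6,18,30\}$; or
\item[(b)] $n\ge n_0$ and $K$ is not exceptional.
\end{itemize}
Then for a set of primes $p$ of positive lower density, the index of the units in $(\mO_K/p\mO_K)^\times$ is $(p-1)/2$ if $K$ has a unit of norm $-1$, and is $p-1$ otherwise.
\end{thm}

\begin{exa}\label{quartic}
A root $\alpha$ of $x^4-4x^2-x+1$ generates a totally real $S_4$-field with $\Delta=19\cdot103$, and $\alpha+1$ has norm $-1$. The type $(1,3)$ is admissible and has density $1/3$. For odd $\ell$, the space $H_\ell$ has dimension $1$ if $\kappa^3\equiv1\bmod\ell$, and is zero otherwise. By \eqref{bigW}, $W_\ell=\Hom(U,T[\ell])$. So for uniformly random $\kappa_\ell$, goodness fails at $\ell$ with probability
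\[
a_\ell=\frac{\gcd(3,\ell-1)}{\ell^3(\ell-1)}.
\]
As $\Delta$ is squarefree, $U\cap\Q^\times K^{\times2}=\pm E^2$, which has index $4$ in $U$. Goodness can fail at $2$ only if $\kappa\equiv1\bmod4$, and it then fails with probability $1/4$. Imposing $\chi_\Delta(\kappa)=1$, we obtain
\[
c=\frac13\cdot\frac78\Bigl(1+\frac{a_{19}a_{103}}{(1-a_{19})(1-a_{103})}\Bigr)\prod_{\ell>2}(1-a_\ell)=0.285\ldots.
\]
\end{exa}

\section{Completely split primes}\label{sec:split}

In this section $K$ is totally real of degree $n$, and $G$ is arbitrary. Put $\eta=1/(4n^2)$. Let $S$ be the set of primes $p$ such that $p-1$ has no prime factor above $p^\eta$. Let $\rho>0$ be the value of Dickman's function at $1/\eta$.

\subsection{Smooth shifted primes}

\begin{thm}[Hughes {\cite[Theorem 3]{Hu}}]\label{hughes}
There is an absolute constant $A$ with the following property. Put $z=(\log x)^A$. Let $\Lambda_z(m)$ equal $\prod_{q\le z}q/(q-1)$ if $m$ has no prime factor up to $z$, and $0$ otherwise. Uniformly over multiplicative functions $F$ with $|F|\le1$,
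\[
\sum_{p\le x}F(p-1)\log p=\sum_{1<m\le x}\Lambda_z(m)F(m-1)+O\bigl(x(\log x)^{-1/4}\bigr).
\]
\end{thm}

\begin{lem}\label{progressions}
If $\gcd(a,N)=1$, the primes of $S$ congruent to $a$ modulo $N$ have density $\rho/\varphi(N)$.
\end{lem}

\begin{proof}
As Shunia observes \cite[\S2.3]{Sh}, both sums in Theorem \ref{hughes} may be restricted to a fixed residue class. Indeed, every function of period $q^k$ is a finite linear combination of multiplicative functions $t\mapsto\chi(t/q^{v_q(t)})\,h(v_q(t))$, where $\chi$ is a character modulo $q^k$, $h(0)=1$ and $|h|\le1$. The Chinese remainder theorem handles any modulus.

Let $F$ be the indicator of the integers with no prime factor above $x^\eta$. Then $F(t)=\sum_{d\mid t}(-1)^{\omega(d)}$, where $d$ runs over squarefree integers whose prime factors all exceed $x^\eta$. Note that $\sum_{d\le x}1/d=O_\eta(1)$. Uniformly for $d\le x^{1-\varepsilon}$, the fundamental lemma of the sieve gives
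\[
\sum_{\substack{m\le x,\ m\equiv a\ (N)\\ m\equiv1\ (d)}}\Lambda_z(m)=(1+o(1))\frac x{\varphi(N)d}.
\]
For larger $d$, write $m=kd+1$ with $k<x^\varepsilon$. An upper bound sieve in $d$ bounds the total contribution by
\[
O_\eta\Bigl(\sum_{k<x^\varepsilon}\frac x{\varphi(k)\log x}\Bigr)=O_\eta(\varepsilon x).
\]
The same estimates hold with $N=1$ and with the weight $1$ in place of $\Lambda_z$. Comparing the two and letting $\varepsilon\to0$ gives
\[
\sum_{p\le x,\ p\equiv a\ (N)}F(p-1)\log p=\frac1{\varphi(N)}\sum_{t\le x}F(t)+o(x)=\frac{\rho x}{\varphi(N)}+o(x).
\]
This holds for every fixed $\eta$. As Dickman's function is continuous, we may replace $x^\eta$ by $p^\eta$.
\end{proof}

\begin{lem}\label{bessel}
There is a sequence $x_j\to\infty$ such that the limit
\[
b(\chi)=\lim_j\frac1{\pi(x_j)}\sum_{p\in S,\ p\le x_j}\chi(\mathrm{Frob}_p)
\]
exists for every irreducible Artin character $\chi$ of $\Gamma$. We have $b(1)=\rho$, $b(\chi)=0$ for all other characters of degree one, and $\sum_\chi|b(\chi)|^2\le1$.
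\end{lem}

\begin{proof}
There are countably many $\chi$, so a diagonal argument gives the sequence. Lemma \ref{progressions} gives the values in degree one. By Chebotarev's theorem, any finite set of these characters is asymptotically orthonormal on the primes. Bessel's inequality for the indicator of $S$ gives the last assertion.
\end{proof}

\subsection{Estimates uniform in the field}

\begin{lem}\label{tail}
Assume GRH, and let $\xi>n$ be an integer. The split primes $p\in S$ for which $i(p)$ has a prime factor above $\xi$ have upper density at most $n/\xi$.
\end{lem}

\begin{proof}
Such a factor $\ell$ divides $p-1$, so $\ell\le x^\eta$ when $p\le x$. Also $\ell\nmid2|G|$. As $\gamma$ ranges over $\Gal(\overline\Q/L(\zeta_\ell))$, its Kummer homomorphism $\psi:\mO_L^\times\to\F_\ell$ is uniformly distributed, because $\ell\nmid[L(\zeta_\ell):L]$. The map $\delta_\gamma$ sends $u$ to $(\psi(\tau u))_\tau$. Both $U/U^\ell$ and $T[\ell]$ have dimension $n-1$, so its determinant is a form of degree $n-1$ in $\psi$.

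This form is nonzero. By Dirichlet's unit theorem, $\mO_L^\times\otimes\Q$ is isomorphic to the augmentation ideal of $\Q[G]$. As $\ell\nmid2|G|$, the $G$-module $\mO_L^\times/\mO_L^{\times\ell}$ therefore embeds in $\F_\ell[G]$. Let $\psi$ be the coefficient of the identity. If $\psi(\tau u)=0$ for all $\tau$, then $u$ is an $\ell$th power in $L$, and so in $U$.

A nonzero form of degree $n-1$ over $\F_\ell$ vanishes at a proportion at most $(n-1)/\ell$ of all points. So the Frobenius elements in question form a subset of $\Gal(K_\ell/\Q)$ of density at most $(n-1)/(\ell(\ell-1))$. This subset has at most $\ell^{(n-1)^2}$ elements. Apply Theorem \ref{chebotarev} and sum over $\xi<\ell\le x^\eta$. The main terms total at most $n\Li(x)/\xi$, and the errors total $O_K(x^{3/4}\log x)$.
\end{proof}

\begin{pro}\label{finite}
Assume GRH. There is a finite set $\mathcal E_n$ of nonabelian Galois number fields, depending only on $n$, with the following property. Suppose that some $\gamma_0\in\Gal(\overline\Q/L)$ with $\kappa(\gamma_0)=-1$ is good at $2$, and that $K_2\Qab$ contains no member of $\mathcal E_n$. Then the split primes with $i(p)=1$ have positive upper density.
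\end{pro}

\begin{proof}
We have $[K_2:\Q]\le B:=n!\,2^{n^2}$. Let $\mathcal C_\xi$ be the set of $\gamma\in\Gal(\overline\Q/L)$ that are good at $2$ and satisfy $\kappa(\gamma)\not\equiv1\bmod\ell$ for all odd $\ell\le\xi$. It contains $\gamma_0h$ whenever $h$ fixes $K_2$ and $\kappa(h)\not\equiv-1$ modulo each of these $\ell$.

Choose $h\in\Gal(\overline\Q/K_2)$ at random, and reveal $\kappa(h)\bmod\ell$ for odd $\ell$ in increasing order. Let $N$ be the product of the primes already used. Given the earlier values, the next is uniform on a coset in $\F_\ell^\times$ of size
\[
[K_2(\zeta_{N\ell}):K_2(\zeta_N)]\ge(\ell-1)/B .
\]
We require the value $1$ when $\ell\le2B+1$, and any value other than $-1$ afterwards. This shows that $\mathcal C_\xi$ has measure at least $c_1(\log\xi)^{-B}$, where $c_1>0$ depends only on $n$. Fix an integer $\xi>n$, depending only on $n$, with $\rho c_1(\log\xi)^{-B}\ge3n/\xi$.

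The indicator of $\mathcal C_\xi$ is a class function on $\Gal(K_2(\zeta_{\xi!})/\Q)$, a group of order at most $B'=B\,\xi!$. So it is a combination of at most $B'$ irreducible characters, with coefficients of absolute value at most $1$. The coefficient of the trivial character is the measure of $\mathcal C_\xi$.

Let $\mathcal E_n$ consist of the fields cut out by the irreducible $\chi$ of degree greater than one with $|b(\chi)|>n/(\xi B')$. It is finite by Lemma \ref{bessel}. By hypothesis, none of these $\chi$ occurs in our expansion. So along the sequence $x_j$, the primes of $S$ with Frobenius element in $\mathcal C_\xi$ have density at least $3n/\xi-n/\xi$. These primes are split, and no $\ell\le\xi$ divides $i(p)$. Removing the primes of Lemma \ref{tail} leaves upper density at least $n/\xi$.
\end{proof}

\subsection{The condition at $\ell=2$}

\begin{thm}\label{split}
Assume GRH, and let $F_n$ be the compositum of the fields in $\mathcal E_n$. The units have index $(p-1)/2$ for a set of completely split primes of positive upper density in each of these cases:
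\begin{itemize}
\item[(a)] $K=L$, $L\cap F_n=\Q$, and $E/E^2\cong\F_2[G]$;
\item[(b)] $L\cap F_n=\Q$ and $K$ has units of all signatures;
\item[(c)] $n$ is odd, $G=S_n$, and $L\not\subseteq F_n$.
\end{itemize}
For every totally real Galois field, the isomorphism in (a) is necessary for even one odd split prime to have this index. It always holds when $n$ is odd.
\end{thm}

\begin{proof}
We first find, in each case, a unit of norm $-1$ and an element $\gamma_0$ as in Proposition \ref{finite}.

In (a), the only nonzero invariant of $\F_2[G]$ is the norm element, so it corresponds to $-1$. Hence a generator of $E/E^2$ has norm $-1$. If $u\in E$ and $\sqrt u\in K\Qab$, then $K(\sqrt u)$ is Galois over $\Q$, so the class of $u$ is invariant. Thus $K(\sqrt E)\cap K\Qab=K(\sqrt{-1})$. Let $\psi:E/E^2\to\F_2$ be the coefficient of the identity. Since $\psi(-1)=1$, some $\gamma_0$ fixing $K$ has Kummer homomorphism $\psi$ and $\kappa(\gamma_0)=-1$. The map $u\mapsto(\psi(\tau u))_\tau$ sends $E$ onto $\F_2^\Omega$, with coordinate sum $\psi(Nu)$. So it sends $U$ onto $T[2]$.

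In (b), take complex conjugation, for which $\delta_{\gamma_0}$ is the signature map. In (c), the unit $-1$ has norm $-1$, and Lemma \ref{local}(ii) applies to the pair $(1,-1)$.

Next suppose that some $M\in\mathcal E_n$ lies in $K_2\Qab$. That field is abelian over $L$, and $M$ is not abelian over $\Q$, so $M\cap L\ne\Q$. This is impossible in (a) and (b).

In (c), we have $M\cap L\subseteq\Q(\sqrt\Delta)$. So some $\gamma$ fixes $M$ and induces an $n$-cycle. As $n$ is odd, $\gamma-1$ is injective on $T[2]$, and so is bijective on $W_2$. Hence every element of $W_2$ is a commutator with $\gamma$ and fixes $M$. It follows that $M\subseteq L\Qab$. A normal subgroup of $\Gal(L\Qab/\Q)$ that contains $\gamma$ contains the commutator subgroup $A_n\times\{1\}$. So $M$ is abelian, a contradiction. Proposition \ref{finite} and \eqref{index} now give (a), (b) and (c).

Finally let $K$ be any totally real Galois field. Suppose that $n$ is odd. Then $E=\{\pm1\}\times U$, and $U/U^2$ is isomorphic to the augmentation ideal of $\F_2[G]$, as in the proof of Lemma \ref{tail}. So $E/E^2\cong\F_2[G]$.

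Suppose that $n$ is even and that the index is $(p-1)/2$ at an odd split prime. Then $E$ maps onto $J=\{t\in(\F_p^\times)^\Omega:\prod t_\tau=\pm1\}$. Since $J[2]=\{\pm1\}^\Omega$, both $E/E^2$ and $J/J^2$ have order $2^n$, so this map identifies them. If $p\equiv1\bmod4$, then $-1$ is the square of a constant vector in $J$, although $-1\notin E^2$. So $p\equiv3\bmod4$, and $E/E^2\cong J[2]\cong\F_2[G]$.
\end{proof}

\section{Consequences for ray class fields}\label{sec:ray}

Let $H$ be the Hilbert class field of $K$, and let $K^{(p)}$ be its ray class field of modulus $p\mO_K$.

\begin{thm}
Assume GRH, and let $K$ be as in Theorem \ref{main}. Then $K^{(p)}=H(\zeta_p+\zeta_p^{-1})$ for a set of primes of positive lower density if and only if $K$ has a unit of norm $-1$. If $K$ is totally complex, then $K^{(p)}=H(\zeta_p)$ for a set of primes of positive lower density. For $K$ as in Theorem \ref{split}(a), (b) or (c), the first equality holds for a set of split primes of positive upper density.
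\end{thm}

\begin{proof}
Let $p\nmid2\Delta$. By class field theory, $[K^{(p)}:H]$ is the index in \eqref{index}. The extension $K(\zeta_p+\zeta_p^{-1})/K$ is tamely ramified above $p$ and unramified at all other places, so it lies in $K^{(p)}$. The same holds for $K(\zeta_p)$ when $K$ is totally complex. Since $p$ is unramified in $H$, the fields $H(\zeta_p+\zeta_p^{-1})$ and $H(\zeta_p)$ have degrees $(p-1)/2$ and $p-1$ over $H$. Now compare degrees, using Theorems \ref{main} and \ref{split}.
\end{proof}

\end{document}
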